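# The higher sharp without descriptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Zhu's theorem that the mouse $M_n^\#$ is many-one equivalent to the higher sharp $0^{(n+1)\#}$, for every $n$ and under the original determinacy hypotheses. The required partition properties and the Kechris–Martin theorem at all odd levels are proved along the way.

## 1. Introduction

In the series [Z1–Z4], Zhu defines reals $x^{k\#}$ in descriptive set theory and identifies them with the mice $M_{k-1}^\#(x)$. We reprove this for all $k$ at once.

**Theorem 1.1.** *Let $n<\omega$.*

*(a) Assume $\boldsymbol\Pi^1_{2n+1}$-determinacy. Then $x^{(2n+1)\#}$ exists and is many-one equivalent to $M_{2n}^\#(x)$.*

*(b) Assume $\boldsymbol\Delta^1_{2n+2}$-determinacy. Then level-$(2n+2)$ Martin–Solovay trees exist. Whichever one is used to define $x^{(2n+2)\#}$, this real is many-one equivalent to $M_{2n+1}^\#(x)$.*

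*The reductions do not depend on $x$.*

The odd sharps are Zhu's. He defines the even sharps from one explicit tree, written in terms of EM blueprints. We isolate the two properties of the tree that matter, treat every tree having them, and construct one directly. We do not re-verify his explicit formula (Remark 2.2). No result of [Z1–Z4] is used in the proof of Theorem 1.1.

Zhu's argument extends Jackson's analysis [J1, J2]. It uses descriptions, tensor products of trees, EM blueprints and more than forty induction hypotheses. Three changes reduce this to five hypotheses.

1. We do not put tuples of ordinals into normal form. We record only finitely many comparisons between their representing functions, the *shape* of the tuple.
2. We show that the indiscernibles of a countable elementary submodel generate all ordinals. The measure analysis and the coding of sets follow from this, and no cardinal is ever computed.
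3. The generating functions can be taken from any sufficiently dominating reals. Together with one boundedness game, this gives the Kechris–Martin theorem.

Several tools are borrowed. The partition game and the trees of Section 5.1 are Martin's, the latter extending Kunen's (see [J2]). Coding sets as countable unions of simple sets is Kunen's idea [So]. The representation in Lemma 3.1 follows Martin–Solovay and Kechris [K]. Lemma 5.3 adapts the boundedness game of Kechris–Martin [KM], and the Coding Lemma handles ordinal quantifiers as in [HK]. Lemma 5.5 is the Kechris–Woodin argument [KW] in the form Zhu gave it in [Z1]. Section 4.3 follows Martin [Ma] and [Z2] in using difference hierarchies. Shapes are related to Girard's dilators and ptykes [G]; see also [Je]. A different proof of the Kechris–Martin theorem for $\Pi^1_3$ is in [N2].

Section 2 contains the definitions and Section 3 the induction hypotheses. Section 4 proves (a). Section 5 proves (b) and completes the inductive step.

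## 2. Definitions and background

### 2.1. Quoted results

We work in ZFC. Put $\delta_n=\boldsymbol\delta^1_{2n+1}$ and $\Gamma_k=\Game^k({<}\omega^2\text{-}\Pi^1_1)$. We identify $M_k^\#(x)$ with the theory of $M_k(x)$ with indiscernibles. "Effectively" means that indices are transformed recursively. Finite tuples of ordinals are identified with ordinals by Gödel pairing.

**Fact A** ([H, Ma, MSW, N1]). *Assume $\boldsymbol\Pi^1_{k+1}$-determinacy, which for odd $k$ follows from $\boldsymbol\Delta^1_{k+1}$-determinacy. Then every $M_k^\#(x)$ exists and $\boldsymbol\Gamma_k$ games are determined. The $\Gamma_{k+1}$ sets are, effectively, the sets $\{x:e\in M_k^\#(x)\}$.*

Thus $\Gamma_{k+1}$ is a Boolean algebra between $\Pi^1_{k+2}$ and $\Delta^1_{k+3}$. For even $k$, the model $M_k(x)$ is $\Sigma^1_{k+2}$-correct [St1]. So it defines any given $\Delta^1_{k+2}$ real $p$ and can be reorganized as $M_k(x\oplus p)$. Hence $\Gamma_{k+1}(p)=\Gamma_{k+1}$, effectively.

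Let $T_{2n+1}$ be the Moschovakis tree, and put $\mathcal H^n_x=(L_{\delta_n}[T_{2n+1},x];\in,x)$.

**Fact B** ([BK, St2]). *Assume $\boldsymbol\Pi^1_{2n+1}$-determinacy, and code ordinals by a regular $\Pi^1_{2n+1}$-norm on a complete set.*

1. *$\delta_n$ is regular in $L[T_{2n+1},x]$.*
2. *Every $\Sigma^1_{2n+2}(x)$ subset of $\delta_n$ is definable over $\mathcal H^n_x$, effectively and uniformly in $x$.*
3. *Every subset of $\delta_n$ in $L[T_{2n+1},x]$ is $\boldsymbol\Sigma^1_{2n+2}$.*

These are standard consequences of Steel's identification of $\mathcal H^n_x$ with $M_{2n,\infty}(x)|\delta_n$, which Zhu also takes as given. For (2) one uses the correctness of small collapses of the mouse. For (3) one pulls the set back to a countable iterate.

The sets in (3), for arbitrary $x$, are called *tame*. They are closed under first-order definability and countable unions. A *measure* is a countably complete ultrafilter on tame sets. Ultrapowers use tame functions, and all clubs are tame.

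From [Mo] we use the Kunen–Martin theorem, the first recursion theorem, and the following facts.

- $\Pi^1_{2n+1}$ is closed under $\exists y\in\Delta^1_{2n+1}(x)$.
- A nonempty $\Sigma^1_{2n+2}$ set has a $\Delta^1_{2n+2}$ member.
- Under $\boldsymbol\Delta^1_{2n+2}$-determinacy, a player who wins a game with $\Sigma^1_{2n+2}(x)$ payoff for him has a $\Delta^1_{2n+3}(x)$ winning strategy (third periodicity).

### 2.2. Trees of uniform cofinalities

We recall the features of Zhu's definition that we need. Let $l\in\{2i+1,2i+2\}$. A finite level-$l$ tree $Q$ attaches to each node $q$ a finite level $\le l-1$ tree $Q_q$. It has a wellorder $\operatorname{rep}(Q)$, which consists of sequences of bounded length interleaving nodes with tuples that respect lower trees, under the Brouwer–Kleene order. For each $\vec\alpha$ respecting $Q_q$, this order has a limit point $\vec\alpha\oplus q$. Its type is less than $\delta_i$ for odd $l$. For even $l$ it is at most $\delta_i$, after the last point is discarded.

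For a club $C\subseteq\delta_i$, let $[C]^Q$ be the set of tuples
$$\big([\vec\alpha\mapsto F(\vec\alpha\oplus q)]_{\mu^{Q_q}}\big)_q ,$$
where $F:\operatorname{rep}(Q)\to C$ is tame, increasing and continuous. The members of $[\delta_i]^Q$ *respect* $Q$. A level $\le l$ tree is a list of trees of levels $1,\dots,l$, and $[\vec C]^Q$ is then the product. These sets generate the filter $\mu^Q$, with ultrapower map $j^Q$.

### 2.3. Shapes

Shapes are defined by recursion on their level. An object of level $l$ also counts as having every higher level. The only tuple of level $0$ is empty. Each shape $\mathbf p$ comes with the set $D_{\mathbf p}$ of tuples having it and with a filter $\mu_{\mathbf p}$. The next level is defined once these filters are known to be measures.

Let $\mathbf p$ have level $2i$ or $2i+1$. An *$i$-point* is an ordinal $[G]_{\mathbf p}$ of cofinality $\omega$, labelled by $(i,\mathbf p)$, where $G:D_{\mathbf p}\to\delta_i$ is tame. Its level is $2i+1$ or $2i+2$ accordingly.

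The *shape* of a finite tuple of points consists of its labels and the answers to all questions of the following kind. Take $i$-points $[G]_{\mathbf p}$ and $[G']_{\mathbf p'}$ of the tuple, possibly the same one. Take a shape $\mathbf r$ of a concatenation $a^\frown a'$ with $a\in D_{\mathbf p}$ and $a'\in D_{\mathbf p'}$.

> Is $G(a)\le G'(a')$ for $\mu_{\mathbf r}$-almost every $a^\frown a'$?

For example, a level-1 shape is the order pattern of a tuple of countable limit ordinals. By induction, only finitely many shapes have given labels. Also, the shape of a tuple determines which entries are equal and the shapes of all tuples formed from its entries.

Let $D_{\mathbf q}(\vec C)$ consist of the tuples in $D_{\mathbf q}$ whose entries labelled $(i,\mathbf p)$ lie in $j_{\mathbf p}(C_i)$. These sets generate $\mu_{\mathbf q}$. If $e_i$ enumerates $C_i$, the *stretching map* $[G]\mapsto[e_i\circ G]$ preserves shapes and sends $D_{\mathbf q}$ into $D_{\mathbf q}(\vec C)$. It is the identity almost everywhere, since the fixed points of $e_i$ form a club.

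We say that $\mathbf q$ *extends* $\mathbf p$ if its tuples have an initial segment of shape $\mathbf p$. Then $\mu_{\mathbf q}$ projects to $\mu_{\mathbf p}$, and $\pi$ denotes the factor map between the ultrapowers.

The *standard filters of level $l$* are the $\mu_{\mathbf p}$ of level $l$ and the $\mu^Q$ for finite level $\le l$ trees $Q$.

### 2.4. The sharps

Letting $R$ range over finite level-$(2n+1)$ trees, put
$$x^{(2n+1)\#}=\{(R,\varphi):\mathcal H^n_x\models\varphi(\vec\gamma)\text{ for $\mu^R$-a.e. }\vec\gamma\}.$$
It *exists* if each $\mu^R$ is a measure.

A *sharp code* is a triple $(\nu,y,\tau)$, where $\nu$ is a standard measure of level $2n+1$ and $\tau$ defines a function $\delta_n\to\delta_n$ over $\mathcal H^n_y$. It codes the class of that function modulo $\nu$. Let $\lambda_{n+1}=\sup_\nu j_\nu(\delta_n)$ and $\lambda_0=\omega$. By Łoś's theorem these ordinals are closed under pairing. A subset of $\lambda_n$ is *tame* if it is $\boldsymbol\Delta^1_{2n+1}$ in the codes. Sections 4.1 and 5.4 show that the notions of tameness agree wherever two of them apply.

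For a tree $T$ on $\omega\times\lambda_{n+1}$, let $\mathbb A_x$ be the least admissible set containing $T$ and $x$. Let $\mathcal O^x$ be the set of $(\varphi,\alpha)$ such that $\varphi$ is $\Sigma_1$, $\alpha<\lambda_{n+1}$ and $\mathbb A_x\models\varphi(T,x,\alpha)$. Put
$$x^{(2n+2)\#}=\{(R,\varphi,\psi):\exists\alpha<j^R(\delta_n)\,[(\varphi,\alpha)\notin\mathcal O^x\wedge\forall\eta<\alpha\ (\psi,\eta)\in\mathcal O^x]\}.$$

**Definition 2.1.** $T$ is a *level-$(2n+2)$ Martin–Solovay tree* if the following hold.

- **(M1)** $T$ is $\Delta^1_{2n+3}$ in the codes.
- **(M2)** From $R$ one can compute $R'$ for which some increasing $\iota:j^R(\delta_n)\to j^{R'}(\delta_n)$ has this property. For every $\Sigma^1_{2n+3}$ set $E\subseteq j^R(\delta_n)\times\mathbb R$, the relation $\exists\alpha\,[(\alpha,x)\in E\wedge\iota(\alpha)\le\beta]$ is effectively $\Pi_1$ over $\mathbb A_x$, uniformly in $x$.

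**Remark 2.2.** Zhu names the bounds $j^R(\delta_n)$ by ordinal notations $u_\xi$ and lists a recursive cofinal sequence of them. The proof below applies to either indexing.

His $T_{2n+2}$ is presented as a $\Delta^1_{2n+3}$ tree projecting to $\{y^{(2n+1)\#}:y\in\mathbb R\}$, whose honest leftmost branches list the ordinals coded by $y$. These specifications imply (M2). Take for $\iota$ a factor map into the ultrapower by his universal tree, and read the $\Pi^1_{2n+2}$ matrix of $E$ off a sharp. The relation in (M2) then says that a tree computed from $T,x,\beta$ is illfounded. We neither use nor reprove that his formula meets these specifications.

## 3. The induction hypotheses

Throughout, $N$ is a countable elementary submodel of a large $H_\chi$, and $C_i^N$ is the intersection of the clubs of $\delta_i$ that belong to $N$. The members of $D_{\mathbf p}(\vec C^N)$ are called *$N$-generic*. Put $\kappa_{2m}=\lambda_m$ and $\kappa_{2m+1}=\delta_m$, and consider these statements.

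- **(R$_l$)** The standard filters of level $l$ are measures.
- **(G$_l$)** For every $N$, each ordinal below $\kappa_l$ is $f(a)$ for some tame $f\in N$ and some $N$-generic $a$ of level $l$.

Concatenations of $N$-generic tuples are $N$-generic. Under (R$_l$), an $N$-generic tuple of shape $\mathbf p$ belongs to a tame $X\in N$ iff $X\in\mu_{\mathbf p}$.

The hypotheses at stage $m$ are as follows.

- **(1:$m$)** Comparison of codes for ordinals below $\lambda_m$ is $\Delta^1_{2m+1}$, and $\Pi^1_{2m+1}$ is effectively closed under $\exists\alpha<\lambda_m$.
- **(2:$m$)** For each standard measure $\nu$ of level $2m-1$, the set $\{y:\mathcal H^{m-1}_y\models\varphi(a)\text{ for $\nu$-a.e. }a\}$ is $\boldsymbol\Gamma_{2m-1}$. If $\nu=\mu^P$, it is effectively $\Gamma_{2m-1}$.
- **(3:$m$)** For each $\Gamma_{2m}$ set $A$ one effectively finds a finite level-$(2m-1)$ tree $P$ and sets $E_0(x),E_1(x)\subseteq j^P(\delta_{m-1})$ such that $x\in A$ iff $\min E_0(x)\le\min E_1(x)$. These sets are $\Sigma^1_{2m+1}$ uniformly in $x$ and are not both empty. Here $\min\emptyset=\infty$.
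- **(4:$m$)** (R$_{2m}$) and (G$_{2m}$) hold.
- **(5:$m$)** There is a $\Delta^1_{2m+2}$ real $p_0$ such that the $\Sigma^1_{2m+1}$ subsets of $\lambda_m$ are effectively $\Delta^1_{2m+1}(p_0)$. Moreover, some $\Delta^1_{2m+1}(p_0)$ set $U\subseteq\mathbb R\times\lambda_m$ has all tame subsets of $\lambda_m$ as sections.

For $m=0$, (2) and (3) are void and the others are trivial, with $p_0$ Kleene's $\mathcal O$.

We record some consequences for $l\in\{2m,2m+1\}$. A *system* of level $l$ is a tree $s$ on $\omega$ with a level-$l$ shape $\mathbf p_t$ at each node $t$, extending the shapes at earlier nodes. Let $T_s$ be the tree of pairs $(t,a)$ with $a\in D_{\mathbf p_t}$, ordered by extension. We call $s$ *wellfounded* if $T_s$ is. In that case $\rho_s(a)$ is the rank of $(\emptyset,a)$, and $|s|=[\rho_s]_{\mathbf p_\emptyset}$.

A *certificate* for $s$ is a family of ordinals $\gamma_t<j_{\mathbf p_t}(\delta_m)$ such that $\gamma_{t'}<\pi(\gamma_t)$ whenever $t'$ properly extends $t$.

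**Lemma 3.1.** *Assume* (R$_l$).

*(a) A system with a certificate is wellfounded, and $|s|\le\gamma_\emptyset$.*

*(b) For each $\Sigma^1_{l+1}$ set $A$ there is a continuous map $u\mapsto s_u$ into level-$l$ systems, recursive in the list of level-$l$ shapes, such that $u\in A$ iff $s_u$ is illfounded iff $s_u$ has no certificate.*

*Proof.* (a) Choose representatives $h_t$, and clubs $\vec C$ on which all the inequalities hold. If $k$ is the stretching map, then $(t,a)\mapsto h_t(k(a))$ decreases along $T_s$. So $\rho_s\le h_\emptyset\circ k$, which equals $h_\emptyset$ almost everywhere.

(b) For $l=0$ the first equivalence is the normal form for $\Sigma^1_1$. Suppose it holds at $l$. If $l=2m+1$, add a new root carrying an $m$-point $\xi$ labelled by the empty shape. Require $G<\xi$ almost everywhere for all later $m$-points $[G]$. This is a condition on shapes, and it does not affect illfoundedness. For either parity, the tree below each root tuple is now bounded in $\delta_m$. So if $s_u$ is wellfounded, its rank function represents a certificate.

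Replacing $h_t$ by $\omega\cdot(h_t+1)$, we may require the entries of a certificate to be points of level $l+1$. Whether a sequence of points is a certificate depends only on the shapes of its initial segments. These shapes form a level-$(l+1)$ system which is illfounded iff $u\notin A$. A real quantifier can be absorbed into the nodes, giving the first equivalence at $l+1$. ∎

**Lemma 3.2.** *Assume* (R$_l$) *and* (G$_l$). *All shapes below have level $l$.*

*(a) Every measure on $\kappa_l$ is $f_*\mu_{\mathbf p}$ for some $\mathbf p$ and some tame $f$.*

*(b) For each $\alpha<j_{\mathbf p}(\delta_m)$, some system $s$ with root $\mathbf p$ has $|s|=\alpha$ and a certificate with $\gamma_\emptyset=\alpha$.*

*(c) Let $Y\subseteq\delta_m$ be tame, and let $c<j_{\mathbf p}(\delta_m)$ be a limit point of $j_{\mathbf p}(Y)$ of uncountable cofinality. Then $c=\min\{\zeta:\pi(\zeta)>d\}$ for some $\mathbf q$ extending $\mathbf p$ and some $d\in j_{\mathbf q}(Y)$.*

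*Proof.* When $l=2m$, each $\xi<\delta_m$ is a tame image of $\lambda_m$ (Section 4.1). So (G$_l$) extends to all ordinals below any $\xi\in N\cap\delta_m$.

(a) Let $\nu\in N$ and pick $\beta\in\bigcap(\nu\cap N)$. Write $\beta=f(a)$ with $a$ generic of shape $\mathbf p$. Then $\nu$ and $f_*\mu_{\mathbf p}$ agree on $N$. Both belong to $N$, so they are equal.

(b) Let $\alpha=[f_0]_{\mathbf p}$ with $f_0\in N$. The nodes of $s$ are the finite sequences $(\mathbf p_i,f_i)_{i\le k}\in N$ that start with $(\mathbf p,f_0)$, such that $\mathbf p_{i+1}$ extends $\mathbf p_i$ and $[f_{i+1}]<\pi([f_i])$. The ordinals $[f_k]$ form a certificate.

If $a$ is generic, every ordinal below $f_k(a)$ is $f_{k+1}(a^\frown b)$ for some generic $b$ and some successor node. By induction, the rank at $a$ is at least $f_k(a)$. Hence $|s|\ge\alpha$.

(c) Suppose not. Let $c=[G]$ with $G,Y\in N$. For each $Y$-valued $f\in N$ with $[f]<\pi(c)$, there is $H_f\in N$ with $[f]<\pi([H_f])$ and $[H_f]<c$. If $a$ is generic, each member of $Y\cap G(a)$ is $f(a^\frown b)$ for such an $f$ and a generic $b$, so it lies below $H_f(a)$. Thus $G=\sup_fH_f$ almost everywhere, and $\operatorname{cf}c=\omega$. ∎

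## 4. The level-$(2n+1)$ sharp

Assume $\boldsymbol\Pi^1_{2n+1}$-determinacy and the hypotheses for $m\le n$. Write $\delta,\lambda,\mathcal H_x$ for $\delta_n,\lambda_n,\mathcal H^n_x$, and $\Pi,\Sigma,\Delta$ for the pointclasses with index $2n+1$. For $n=0$ the results of this section are classical, so the proofs assume $n>0$.

Relations from earlier stages are $\Delta$ in the present codes, because a code for an ordinal below $\delta_{n-1}$ yields the sharp code of a constant function.

### 4.1. Local relations

A *short order* is a wellorder of a $\boldsymbol\Sigma$ set of tuples from finitely many $j_\nu(\delta_{n-1})$ whose order relation is $\boldsymbol\Gamma_{2n-1}$ in sharp codes. By (2:$n$), each $j_\nu(\delta_{n-1})$ is short. The orders $j^P(\delta_{n-1})$, and $\operatorname{rep}(R)$ for $R$ of level $2n+1$, are effectively short in the lightface sense. The next two lemmas use only (1:$n$) and (2:$n$).

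**Lemma 4.1.** *Let $E_0(x),E_1(x)$ be subsets of a short order, $\Sigma$ uniformly in $x$. Then "$E_0(x)\ne\emptyset$ and $\min E_0(x)\le\min E_1(x)$" is $\boldsymbol\Gamma_{2n}$, and it is effectively $\Gamma_{2n}$ for a lightface order. The same holds for comparing maxima, when these exist.*

*Proof.* Each player plays a code for a member of his set, with a witness to its $\Pi^1_{2n}$ matrix. Player I wins if his play is valid and either II's is invalid or the inequality holds. The payoff is $\boldsymbol\Gamma_{2n-1}$, and the appropriate player wins by playing his extreme element. ∎

**Lemma 4.2.** *Assume $\boldsymbol\Pi^1_k$-determinacy, where $k\ge2n+1$. Every $\boldsymbol\Sigma^1_{k+1}$ set $A\subseteq\lambda\times\mathbb R$ without empty sections has a $\boldsymbol\Sigma$ subset without empty sections. Hence $\boldsymbol\Delta^1_{k+1}$ subsets of $\lambda$ are $\boldsymbol\Delta$.*

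*Proof.* This is the Coding Lemma [Mo], and we need only check that its game is determined. We may assume that $A$ is $\boldsymbol\Pi^1_k$ and work below one $j_\nu(\delta_{n-1})$. The players play indices of $\boldsymbol\Sigma$ sets, which must be contained in $A$. They then compare the first ordinals with empty section. That ordinal is the maximum of the set of $\alpha$ below which no section is empty, and this set is $\boldsymbol\Sigma$ by (1:$n$). By Lemma 4.1 the payoff is $\boldsymbol\Gamma_{k-1}$. ∎

From now on $\Pi,\Sigma,\Delta$ allow the parameter $p_0$. A real $w$ *codes* $\xi$ if $U_w$ is a wellorder of type $\xi$. Every $\xi<\delta$ has a code. Indeed, by the first equivalence in Lemma 3.1(b), the Kunen–Martin tree of a $\boldsymbol\Delta$ prewellorder is a tame tree on $\lambda$.

A bounded subset of $\delta$ is *small* if its pullback along a code is some $U_v$, and it is then coded by the two reals. A relation on reals, ordinals and small sets is called $\Pi$ or $\Sigma$ if it agrees with such a relation on valid codes. It is *local* if it is both. We use three principles.

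- **(L1)** By (1:$n$) and the first recursion theorem, $\Pi$ is closed under positive inductions with quantifiers over $\lambda$. So local relations are closed under bounded quantification and recursion along ordinals. Examples are "this node has rank $\gamma$" and truth in $L_\xi[b,x]$ for small $b$. By (5:$n$), the quantifier "there is a small subset of $\xi$" preserves $\Sigma$.
- **(L2)** For a $\Sigma$ relation $\prec$ on reals, "$\operatorname{rank}(y)\ge\gamma$" is $\Sigma$. Its negation is defined by the induction $\exists\gamma'<\gamma\ \forall y'\prec y\ (\operatorname{rank}(y')<\gamma')$.
- **(L3)** A $\boldsymbol\Sigma$ family of wellfounded relations has ranks bounded below $\delta$, since its sum is a $\boldsymbol\Sigma$ wellfounded relation.

By (L2), comparing our codes with the values of a regular $\Pi$-norm is $\Sigma^1_{2n+2}$. So Fact B holds for our codes, and $T_{2n+1}$ is $\Sigma^1_{2n+2}$ in them. By Lemma 4.2, the small sets are exactly the bounded tame sets.

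**Lemma 4.3.** *After joining a further $\Delta^1_{2n+2}$ real to $p_0$, the following holds uniformly for standard measures $\nu$ of level $2n$: $j_\nu(\delta)=\delta$, and "$[G]_\nu=\gamma$" is local.*

*Proof.* The measure $\nu$ has a base of sets that are $\Delta$ uniformly in codes for clubs. For a shape, take the sets $D_{\mathbf p}(\vec C)$. For $\mu^Q$, take the tuples respecting $Q$ whose entries lie in the images of the clubs; these form a base by stretching. The conditions that do not mention the clubs are $\Delta$ by (5:$n$). So "$U_v\in\nu$" is $\Sigma$ by (1:$n$), and it is $\Delta$ by complementation.

The tame functions $\lambda\to\lambda$ therefore carry a $\Delta$ prewellorder modulo $\nu$. Let $w$ code its length. By (L2) and Lemma 4.2, there is a $\boldsymbol\Sigma$ set $S$ whose sections $S_\alpha$, for $\alpha$ in the field of $U_w$, are nonempty subsets of the classes, one for each class. This property of $w$ and an index of $S$ is a conjunction of a $\Pi$ and a $\Sigma$ statement. So it holds of some $\Delta^1_{2n+2}$ pair, which we join to $p_0$.

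We now have a $\Delta$ injection of the classes into $\lambda$, with $\Delta$ range. The ultrapower of any coded wellorder thus becomes a $\Delta$ wellorder of a subset of $\lambda$, uniformly in the code. The ordinal $[G]_\nu$ is the rank of a point in it. ∎

It follows that the factor maps of level $2n$ are local, and that $j_\nu$ takes local relations to local relations.

Membership in $T_{2n+1}$ is witnessed by a real that makes a system from Lemma 3.1(b) wellfounded. Let $T^\xi$ be the set of members below $\xi$ that have a code and a witness for which this system has rank less than $\xi$. The relation "$t\in T^\xi$" is $\Sigma$. Put $\mathcal H_x|\xi=L_\xi[T^\xi,x]$. By Fact B, each formula reflects from $\mathcal H_x$ to $\mathcal H_x|\xi$ for a club of $\xi$.

### 4.2. The partition game

Let $\theta\le\delta$. A function $F:\theta\to\delta$ has *correct type* if $F(\beta)=\sup_if(\omega\beta+i)$ for some tame, strictly increasing $f$.

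A *coding* for $\theta$ assigns to each real $y$ a partial function $f_y:\omega\theta\to\delta$, subject to three conditions.

- Every tame total function occurs.
- In a fixed parameter, "$f_y(\beta)=\gamma$" is local and "$f_y(\beta)$ is defined" is $\Pi$.
- The values $f_y(\beta)$ are bounded on every $\boldsymbol\Sigma$ set of $y$ on which they are defined.

For a short order $\theta$, we obtain a coding by letting $f_y(\beta)$ be the type of the $\beta$th section of $U_y$, if that section is a wellorder.

Let $X$ be a set of functions in which membership is witnessed by reals. In the game $\mathcal G(X)$, player I plays $(y,u)$ and II plays $(y',u')$. The first player to have an undefined value loses, and I loses a tie. If both functions are total, put
$$F(\beta)=\sup\{f_y(\beta'),f_{y'}(\beta'):\beta'<\omega(\beta+1)\}.$$
Then I wins iff *either* $u$ *or* $u'$ witnesses $F\in X$.

**Lemma 4.4.** *Let $\mathcal T$ be a $\boldsymbol\Sigma$ set of strategies, each winning some $\mathcal G(X)$. There is a club $C$ with the following property. If $\mathcal T$ contains a winning strategy for I (for II) in $\mathcal G(X)$, then every $F:\theta\to C$ of correct type is in $X$ (is outside $X$).*

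*Proof.* The opposing plays whose functions are defined and below $\xi$ on $[0,\beta]$ form a $\boldsymbol\Delta$ set. All responses to them by members of $\mathcal T$ are defined at $\beta$. The least bound $h(\beta,\xi)$ for these values is a tame function. Let $C$ be the club of its closure points.

Given $F$ into $C$, let the opponent play a code for an $f$ showing that $F$ has correct type. Let him also play a witness for $F\in X$, if there is one. By closure, the function produced is $F$. So I wins this run iff $F\in X$. ∎

Split a tuple of level $2n+1$ or $2n+2$ as $(t,a)$. Here $t$ consists of the entries of level $2n$, and $a$ is the *top part*. A standard filter $\nu$ is generated by products of sets from its lower part $\nu^-$ and its top part.

**Lemma 4.5.** *Assume* (R$_l$), *where $l\in\{2n,2n+1\}$, and let $\nu$ be a standard filter of level $l+1$. There are $\theta\le\delta$ and a map $F\mapsto[F]$ such that the sets $\{[F]:F:\theta\to C\text{ of correct type}\}$ generate the top part of $\nu$. If $l=2n$, then $\theta$ is a short order.*

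*Proof.* For a tree, let $\theta$ be its representation. If there are two top components, take the sum; the entries from the second depend only on a final segment of the function. Make $F$ continuous by changing it at limit points, and let $[F]$ be the resulting tuple. Suppose $g$ is increasing and continuous into the limit points of $C$. Let $F(\beta)$ be the $\omega$th element of $C$ above $g(\beta)$. Then $F$ has correct type and gives the same tuple as $g$.

For a shape, take a top tuple of that shape with entries in the images of $C$. Combine its representing functions into one function $G$ on the disjoint union $D$ of their domains. The entries have cofinality $\omega$, so $G=\sup_iG_i$ almost everywhere, with $G_i<G_{i+1}$.

By (R$_l$) and composition with a stretching map, we may assume that this holds everywhere and that $G$ maps into $C$. We may also assume that the relations $G(a)\le G(a')$ and $G(a)<G_i(a')$ depend only on the shape of $a^\frown a'$ and on the two entries involved. The first relation is then a prewellorder of $D$ determined by the given shape. Let $\theta$ be its quotient, which is short by (2:$n$) when $l=2n$.

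There are only finitely many joint shapes. So there is one $i$ such that $G(a)<G(a')$ always implies $G(a)<G_i(a')$. Hence $G$ induces a function of correct type on $\theta$. Conversely, every $F:\theta\to C$ of correct type represents a tuple $[F]$ of the given shape with entries in the images of $C$. ∎

### 4.3. The equivalence of $M_{2n}^\#$ and $0^{(2n+1)\#}$

Let $\nu$ be a standard filter of level $2n+1$, and let $\varphi$ be a formula. Let $X_x$ be the set of $F:\theta+1\to\delta$ such that
$$\mathcal H_x|F(\theta)\models\varphi(t,[F{\restriction}\theta])\quad\text{for $\nu^-$-a.e. }t.\tag{1}$$
By Section 4.1 this set is $\Sigma^1_{2n+2}(x)$, so membership has witnesses that are checked by a $\Pi$ relation. By Lemma 4.1, $\mathcal G(X_x)$ is a $\boldsymbol\Gamma_{2n}$ game, hence determined.

Take $\nu=\mu^R$ for a level-$(2n+1)$ tree $R$. Lemmas 4.4 and 4.5 and reflection show that $\mu^R$ is a measure, and that $(R,\varphi)\in x^{(2n+1)\#}$ iff I wins. The game is effectively $\Gamma_{2n}(p_0)$. So Fact A gives $x^{(2n+1)\#}\le_mM_{2n}^\#(x)$.

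The converse needs one construction with trees. For $P$ of odd level, let $P^+$ result from adding a new greatest node of length one and degree $0$. Its tuples are $(\vec\gamma,\xi)$, where $\vec\gamma$ respects $P$. Almost everywhere, $\xi$ lies above $\vec\gamma$ and in any given club.

**Lemma 4.6.** *From a finite level-$(2n-1)$ tree $P$ one can compute a finite level-$(2n+1)$ tree $R$ and a node $r$ such that, for every $A\in\mu^{R_r}$, the set $\{\vec\beta\oplus r:\vec\beta\in A\}$ has type at least $j^P(\delta_{n-1})$.*

*Proof.* Let $Q$ be the level-$2n$ chain that adds the nodes of $P^+$ one at a time, starting with the new node. It ends in a node $q$ of degree $0$ with $Q_q\cong P^+$. Obtain $R$ and $r$ from $Q$ in the same way. By stretching, it suffices to treat the set $A$ of all tuples respecting $Q$.

In $\operatorname{rep}(Q)$, the point $(\vec\gamma,\xi)\oplus q$ ends a block of type $\omega+1$. Lengthen each such block to type $\omega\xi+\omega+1$. Given a tame $f$, embed $\operatorname{rep}(Q)$ continuously in the longer order by moving the $i$th point of the block to position $\omega\cdot\min(f(\vec\gamma),\xi)+i$, for $1\le i\le\omega$. The resulting tuple respects $Q$. Its $q$-entry increases strictly with $[f]_{\mu^P}$, and its other entries do not depend on $f$. ∎

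By Fact A, $e\in M_{2n}^\#(x)$ iff I wins a certain $\Gamma_{2n}$ game. Apply (3:$n$) and interleave the two sets. We get nonempty sets $E(x,y)\subseteq\theta=j^P(\delta_{n-1})$, uniformly $\Sigma$, such that I wins the run $y$ iff $\min E(x,y)$ is even.

Lemma 3.1(b) attaches to a code $w$ for $\beta$ a system that is wellfounded iff $\beta\notin E(x,y)$. Say that $\eta$ *refutes* $\beta$ if this system has rank less than $\eta$ for all codes $w$. Say that $\eta$ *weakly refutes* $\beta$ if this holds for some $w$. These relations are $\Pi$ and $\Sigma$ respectively.

Call a strategy *good for* $D\subseteq\delta$ if the following holds for all $\eta<\eta'$ in $D$, all runs $y$ following it, and all $\beta<\theta$ of the opponent's parity:

> If $\eta$ weakly refutes every $\beta'<\beta$, then $\eta'$ refutes $\beta$.

For small $D$ this is a $\Pi$ condition. By (L3), a winning strategy is good for some club.

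The two players cannot both have strategies good for a set $D=\{d_0<d_1<\cdots\}$ of type at least $\theta$. In the run between them, $d_{\beta+1}$ would refute $\beta$ for every $\beta<\theta$, by induction. Then $E(x,y)$ would be empty.

Take $R,r$ from Lemma 4.6. Let $\Theta_x(\gamma)$ say that there are a small $G$ with $[G]_{\mu^{R_r}}=\gamma$ and a strategy for I that is good for $\operatorname{ran}G$. This is $\Sigma^1_{2n+2}(x)$, hence effectively definable over $\mathcal H_x$.

Suppose the winner's strategy is good for $C$, and let $\vec\gamma\in[C]^R$. If I is the winner, then $\Theta_x(\gamma_r)$ holds. If II is the winner, it fails, because $C\cap\operatorname{ran}G$ has type at least $\theta$ for every representative $G$ of $\gamma_r$. Thus $e\in M_{2n}^\#(x)$ iff $(R,\Theta(c_r))\in x^{(2n+1)\#}$, where $c_r$ names the $r$-entry. This proves Theorem 1.1(a). ∎

## 5. The level-$(2n+2)$ sharp

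Assume $\boldsymbol\Delta^1_{2n+2}$-determinacy. Write $\Pi^+,\Sigma^+,\Delta^+$ for the pointclasses with index $2n+3$.

Consider a tame family $(X_t)_{t<\lambda}$ of sets of top tuples of level $2n+1$. Being a winning strategy in the partition game for $X_t$ is $\boldsymbol\Pi^1_{2n+2}$. So Lemma 4.2 selects a $\boldsymbol\Sigma$ set of winning strategies covering all $t$. By Lemma 4.4,
$$\text{one club is homogeneous for all the }X_t.\tag{2}$$
Together with (R$_{2n}$), this gives (R$_{2n+1}$). It also shows that a bounded tame function of $(t,a)$ depends almost everywhere only on $t$. Hence $j_\nu(\xi)<\delta$ for $\xi<\delta$.

The game for (1) now decides whether $\varphi$ holds $\nu$-almost everywhere. This gives (2:$n+1$). It also shows that comparison of sharp codes with the same $\nu$ is $\Delta^+$, uniformly in $\nu$. The list of level-$(2n+1)$ shapes is $\Sigma^1_{2n+2}$.

Let $\gamma^\dagger$ be the least ordinal above $\gamma$ and $\lambda$ that is closed under pairing and under all $j_{\mathbf r}$ of level $2n$. It has cofinality $\omega$, so these maps fix it.

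Play Solovay's game: if I plays a code for $\gamma$, then II must code an ordinal $\eta\ge\gamma^\dagger$ and the restriction to $\eta$ of a universal $\Sigma$ subset of $\delta$. By (L3), I has no winning strategy. By third periodicity, II has a $\Delta^+$ winning strategy $p_1$.

We allow $p_1$ as a parameter from now on, which does not change $\Sigma^+$. The relations on ordinals that were $\Sigma$, such as "$t\in T^\xi$" and "$\operatorname{cf}\gamma=\omega$", become local. Quantifiers bounded by $\gamma^\dagger$ preserve locality.

### 5.1. The indiscernibles generate $\delta$

Regard each real both as a level-$2n$ system with empty root and as a strategy for II, that is, a Lipschitz map. Let $W^\sigma_\xi$ be the tree of attempts to build

- a system $s$,
- a certificate for $s$ with $\gamma_t\le j_{\mathbf p_t}(\xi)$ for all $t$, and
- an infinite branch through $T_{\sigma(s)}$.

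A node of length $k$ consists of a node of $T_{\sigma(s)}$ of length $k$, together with initial segments of $s$ and the certificate. These have length at least $k$ and are long enough to determine that node.

Let $g_\sigma(\xi)$ be the rank of $W^\sigma_\xi$, and $\operatorname{rk}_\sigma(\xi,b)$ the rank of its node $b$, when these exist. Both functions have local graphs, uniformly in $\sigma$. Call $\sigma$ *total* if $g_\sigma$ is. This is a $\Pi^1_{2n+2}$ property.

**Lemma 5.1.** *If $H\subseteq\delta^2$ is $\Sigma^1_{2n+2}(x)$ and has no empty section, there is a total $\sigma\in\Delta^+(x)$ such that $\forall\xi\ \exists\eta<g_\sigma(\xi)\ H(\xi,\eta)$.*

*Proof.* Let I play $s$ and II play $s'$. Player II wins if $s$ is illfounded, or if both are wellfounded and $H(|s|,\eta)$ holds for some $\eta<|s'|$. By (L3), Fact B and Lemma 3.2(b), I has no winning strategy. So II has one, $\sigma\in\Delta^+(x)$. It is total by Lemma 3.1(a).

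Given $\xi$, Lemma 3.2(b) supplies $s$ with $|s|=\xi$ and a certificate within the required bounds. Then $T_{\sigma(s)}$ embeds in $W^\sigma_\xi$, so $g_\sigma(\xi)\ge|\sigma(s)|$. ∎

In the rest of this subsection, ultrapower maps have level $2n$, and $j$ denotes a finite composition of them. The *auxiliary functions* are pairing, the maps $d\mapsto\min\{\zeta:\pi(\zeta)>d\}$, and the maps
$$(\beta,\beta',c')\mapsto\min\{j(G)(\beta):G:\lambda\to c'+1\text{ small},\ j_{\mathbf r}(G)(\beta')=c'\}.$$
For a set $\mathcal S$ of reals, an *$\mathcal S$-term* is a composition of functions $j(f)$, where $f$ is auxiliary or is $\operatorname{rk}_\sigma$ for some $\sigma\in\mathcal S$. Its value is *computed below $\eta$* if all arguments and intermediate values are below $\eta$. This relation is local.

**Lemma 5.2.** *Let $\mathcal S\subseteq N$ be a set of total reals such that every tame $g:\delta\to\delta$ in $N$ is everywhere at most some $g_\sigma$ with $\sigma\in\mathcal S$. Then each $\gamma<\delta$ is computed below $\gamma^\dagger$ by an $\mathcal S$-term from ordinals below $\lambda$ and $N$-generic $n$-points of level $2n+1$.*

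*Proof.* Put $C=C_n^N$ and $\eta=\gamma^\dagger$. Let $Y$ be the set of ordinals computed in this way below $\eta$. We show that $Y=\eta$.

The next element of $C$ above any $\xi$ is the supremum of the $g(\xi)$ for tame $g\in N$. This has two consequences. First, every smaller ordinal is the rank of a node of some $W^\sigma_\xi$ with $\sigma\in\mathcal S$. Taking $\xi=0$, we get $\eta\cap\min C\subseteq Y$, and in particular $0^\dagger\subseteq Y$. Second, let $C^s$ be the set of non-limit points of $C$. Then all members of $j_{\mathbf r}(C^s)$ have cofinality $\omega$, so they are generic points.

*Claim.* Every $c\in j(C)\cap\eta$ is computed below $\eta$, by auxiliary functions, from a generic point and ordinals below $0^\dagger$.

Let $G:\lambda\to C\cap(c+1)$ be a small surjection, and write $c=j(G)(\beta)$. Apply Lemma 3.2(a) to the measure $\{X:\beta\in j(X)\}$. We get $\mathbf r$ and $\beta'<j_{\mathbf r}(\lambda)$ such that $\beta\in j(X)$ iff $\beta'\in j_{\mathbf r}(X)$, for all tame $X\subseteq\lambda$.

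Put $c'=j_{\mathbf r}(G)(\beta')\in j_{\mathbf r}(C)$. Any other $G$ giving $c'$ also gives $c$. So an auxiliary function sends $(\beta,\beta',c')$ to $c$. If $\operatorname{cf}c'=\omega$, then $c'$ is a generic point. Otherwise Lemma 3.2(c), applied to $C^s$, computes $c'$ from one. This proves the Claim.

The set $Y$ is a countable union of images of tuples from $\lambda\cup\bigcup_{\mathbf r}j_{\mathbf r}(C)$. By countable completeness, Łoś's theorem and the Claim, $j_{\mathbf p}(Y)\subseteq Y$ for every $\mathbf p$.

Suppose $\zeta<\eta$ is least outside $Y$, and let $\xi$ be the largest element of $C$ that is at most $\zeta$. By the Claim and minimality, $\xi+1\subseteq Y$. Hence $j_{\mathbf p}(\xi+1)\subseteq Y$ for all $\mathbf p$, and all nodes of the trees $W^\sigma_\xi$ are in $Y$. But $\zeta$ is the rank of such a node, a contradiction. ∎

By Lemma 5.1 we may take $\mathcal S$ to be all total reals in $N$. With (G$_{2n}$), this proves (G$_{2n+1}$).

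### 5.2. The Kechris–Martin theorem

**Lemma 5.3.** *Let $Z$ be a $\Sigma^+(x)$ set containing every $\Delta^+(x)$ real. For each tame $g:\delta\to\delta$ there is a total $\sigma\in Z$ with $g\le g_\sigma$ everywhere.*

*Proof.* Suppose not. The total members of $Z$ are the projection of a $\Pi^1_{2n+2}(x)$ set of pairs $(\sigma,u)$, which we call *valid*. By Lemmas 3.1(b) and 4.3, there are trees $S_{\sigma,u}$ on $\delta$, uniformly local, such that $(\sigma,u)$ is invalid iff $S_{\sigma,u}$ has a branch. The branch builds a witness and a certificate. If a branch exists, then one lies in $L_\xi[S_{\sigma,u}]$ for some $\xi<\delta$. We then say that the pair *fails at* $\xi$. This relation is local.

Let I play $y$ and II play $(\sigma,u)$. The run *ends at* $\xi$ if $g_y$ is defined on $[0,\xi]$, and either $(\sigma,u)$ fails at $\xi$ or $g_\sigma(\xi)<g_y(\xi)$. This relation is $\Pi$. Player I wins if the run ends somewhere. He can win by playing a total $y$ with $g_y\ge g$, so he has a $\Delta^+(x)$ winning strategy $\tau$.

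By (1:$n$), the runs following $\tau$ that do not end before $\xi$ form a $\boldsymbol\Sigma$ set. In all of them $g_y(\xi)$ is defined. These values are bounded by (L3), and being a bound is $\Pi(x,\tau)$. Lemma 5.1 gives a total $\sigma\in\Delta^+(x)$ such that $g_\sigma(\xi)$ is a bound for every $\xi$.

Now $\sigma\in Z$, so II can play a valid pair $(\sigma,u)$ against $\tau$. There is no first $\xi$ at which this run ends, a contradiction. ∎

**Theorem 5.4.** (1:$n+1$) *holds.*

*Proof.* Fix a standard measure $\nu$ of level $2n+1$ and a $\Pi^+(x)$ set $A\subseteq j_\nu(\delta)$. Say that $z$ *succeeds* if there are $y\in\Delta^+(x,z)$, a function $\Psi$ definable over $\mathcal H_y$, and a tame $B:\lambda\to\lambda$ such that
$$[(t,a)\mapsto\Psi(B(t),t,a)]_\nu\in A.$$

Success is $\Pi^+$. Only the class of $B$ modulo $\nu^-$ matters, so by the proof of Lemma 4.3 the quantifier on $B$ is a quantifier over $\lambda$. And $\Sigma^+$ is closed under $\forall\beta<\lambda$, because Lemma 4.2 replaces the witnesses by one index of a $\boldsymbol\Sigma$ set of witnesses.

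We show that $0$ succeeds if $A\ne\emptyset$. Suppose instead that $[\Phi]_\nu\in A$ and $0$ does not succeed. Take $N\ni\Phi,x$, and list the tame functions in $N$ as $g_0,g_1,\dots$.

If $z$ does not succeed, then $\{\sigma:z\oplus\sigma\text{ does not succeed}\}$ is $\Sigma^+(x,z)$ and contains every $\Delta^+(x,z)$ real. By Lemma 5.3 and elementarity, we can therefore choose total $\sigma_i\in N$ with $g_{\sigma_i}\ge g_i$ such that no finite join of them succeeds. Let $\mathcal S=\{\sigma_i:i<\omega\}$.

Fix $\gamma$. By Lemma 5.2, $(\gamma,\Phi(\gamma))=\tau(\beta,b)$ for some $\mathcal S$-term $\tau$, some $\beta<\lambda$ and some generic top tuple $b$, say of shape $\mathbf q$. By (2), a club in $N$ is homogeneous for the statement "$\tau(\beta',b')$ lies in the graph of $\Phi$", for all $\beta'<\lambda$ at once. That club contains the club $C'$ of closure points of some $g_{\sigma_i}$. Define
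$$\Psi(\beta',\gamma')=\min\{\zeta:\exists b'\in D_{\mathbf q}(C')\ \ \tau(\beta',b')=(\gamma',\zeta)\},$$
with value $0$ if the set is empty. Then $\Psi(\beta,\gamma)=\Phi(\gamma)$. Moreover, $\Psi$ is definable over $\mathcal H_y$, where $y$ joins $p_1$ with finitely many $\sigma_i$.

Only countably many $\Psi$ arise. So one of them works for $\nu$-almost every $\gamma=(t,a)$. By (2), the least suitable $\beta$ is almost everywhere a function $B(t)$. Thus a finite join of the $\sigma_i$ succeeds, a contradiction.

Hence $\Pi^+$ is closed under $\exists\alpha<j_\nu(\delta)$, effectively and uniformly in $\nu$. The relations $\le$ and $<$ between ordinals in different ultrapowers are defined by positive inductions with these quantifiers. So both are $\Pi^+$, and hence both are $\Delta^+$. ∎

### 5.3. The equivalence of $M_{2n+1}^\#$ and $0^{(2n+2)\#}$

**Lemma 5.5.** (3:$n+1$) *holds.*

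*Proof.* Let $x\in A$ iff I wins the game $B_x$, where $B\in\Gamma_{2n+1}$. By Theorem 1.1(a), $y\in B_x$ iff $(R,\varphi)\in(x\oplus y)^{(2n+1)\#}$ for suitable $R,\varphi$. For $a=(\vec\gamma,\xi)$ put
$$B^a_x=\{y:\mathcal H_{x\oplus y}|\xi\models\varphi(\vec\gamma)\}.$$
For each $y$, the sets $B^a_x$ and $B_x$ agree at $y$ for $\mu^{R^+}$-almost every $a$.

Write $z'<^az$ if $z\le_Tz'$ and every strategy recursive in $z$, for either player, loses a run of $B_x^a$ that is recursive in $z'$. This relation is local. Call $z$ *stable* if no $<^a$ has an infinite descending sequence starting at $z$. Stability is $\Pi^1_{2n+2}(x)$ and is preserved upward in the Turing degrees.

Stable reals exist. Otherwise let $a(z)$ be the least $a$ with a descending sequence $z>^az_1>^a\cdots$. Then $a(z')=a(z)$ whenever $z\le_Tz'\le_Tz_1$. Let the players produce $y$ and one auxiliary real each, and let $z$ be the whole run. Player I wins iff $y\in B_x^{a(z)}$. This game is $\boldsymbol\Delta^1_{2n+2}$, so some strategy $\tau$ wins it.

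Let the opponent use $\tau$ as his auxiliary real. This induces a strategy for producing $y$ that is recursive in $\tau$. It loses a run of $B_x^{a(\tau)}$ recursive in the next term of a descending sequence from $\tau$. The whole run $z$ then has $a(z)=a(\tau)$, so $\tau$ loses, a contradiction.

For stable $z$, let $f_z(a)$ be its rank in $<^a$. By (L2) and (L3), $f_z$ maps into $\delta$ and is uniformly definable over $\mathcal H_{x\oplus z\oplus p_1}$. Put $\alpha(z)=[f_z]_{\mu^{R^+}}$.

Suppose a stable $z$ computes no winning strategy for $B_x$. Choose $z'\ge_Tz$ computing a run that defeats each strategy recursive in $z$. Then $z'<^az$ almost everywhere, so $\alpha(z')<\alpha(z)$.

Let $E_0(x)$ be the set of $\alpha(z)$ for stable $z$ computing no winning strategy for II. Define $E_1(x)$ in the same way with I in place of II. Both sets are $\Sigma^+$ uniformly in $x$. If I wins $B_x$, the least value of $\alpha$ lies in $E_0(x)\setminus E_1(x)$. If II wins, it lies in $E_1(x)\setminus E_0(x)$. ∎

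*Proof of Theorem 1.1(b).* We first construct a Martin–Solovay tree. Let $T'$ be the tree of attempts to build a level-$(2n+1)$ system and a certificate for it. By Lemma 3.1(b), a universal $\Sigma^+$ set is the projection of a tree $T''$ of attempts to build a witness and a certificate. Let $T$ be the sum of $T'$ and $T''$. The factor maps are $\Delta^+$, so (M1) holds.

By Lemma 3.2(a), each $j^R(\delta)$ is at most some $j_{\mathbf p}(\delta)$. So, by Lemmas 3.1(a) and 3.2(b), $E(x)$ has a member at most $\beta$ iff there is a system $s$ such that

- $s$ has a certificate with $\gamma_\emptyset\le\beta$, and
- $E(x)$ has a member at most $|s|$.

When $s$ has a certificate, $\rho_s$ is uniformly definable over $\mathcal H_s$, since by Fact B each rank is attained in a bounded part of $T_s$. So the second condition is $\Sigma^+$ in $(s,x)$ and can be expressed through $T''$. The whole statement says that a tree in $\mathbb A_x$ is illfounded, which is $\Pi_1$. Thus (M2) holds with $\iota$ the identity.

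Now let $T$ be any Martin–Solovay tree. The relations on $\lambda_{n+1}$ that are $\Sigma_1$ over $\mathbb A_x$ are uniformly inductive over $(\lambda_{n+1};<,\text{pairing},T,x)$ [BGM]. By (M1) and Theorem 5.4, $\mathcal O^x$ is $\Pi^+$ uniformly in $x$. This also covers sharp codes taken in a direct limit of the $j^R$, as Zhu's are, since a quantifier over the limit ranges over finitely many nodes and one $j^R(\delta)$.

Membership in $x^{(2n+2)\#}$ therefore compares the minima of two $\Sigma^+$ subsets of $j^R(\delta)$. By Lemma 4.1 at stage $n+1$, it is effectively $\Gamma_{2n+2}$. Fact A gives $x^{(2n+2)\#}\le_mM_{2n+1}^\#(x)$.

Conversely, Fact A and Lemma 5.5 express "$e\in M_{2n+1}^\#(x)$" as $\min E_0(x)\le\min E_1(x)$. By (M2), the upward closure of $\iota[E_i(x)]$ is defined by the negation of a $\Sigma_1$ formula $\varphi_i$. Then $e\in M_{2n+1}^\#(x)$ iff $(R',\varphi_0,\varphi_1)\in x^{(2n+2)\#}$. ∎

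### 5.4. Completing the inductive step

It remains to prove (4:$n+1$) and (5:$n+1$). They are needed only at the next stage, so we now assume $\boldsymbol\Pi^1_{2n+3}$-determinacy.

A $\boldsymbol\Delta^+$ subset $X$ of $\delta$ has small initial segments, by Lemma 4.2. In Solovay's game, where II must code an initial segment of $X$ beyond I's ordinal, II wins by (L3). So $X$ is local in a real, and hence tame.

**Lemma 5.6.** *There is a coding for $\theta=\delta$.*

*Proof.* Regard $y$ as a sequence $(\sigma_0,\sigma_1,\dots;v)$. Let $C_y$ be the set of $\xi>0$ such that every $g_{\sigma_i}$ maps $\xi$ into $\xi$. Put $\gamma\in X_y$ if $\gamma$ is computed below $\gamma^\dagger$ as $\tau(\beta,a)$, where

- $\tau$ is a term in the $\sigma_i$ and $\beta<\lambda$,
- $a\in D_{\mathbf q}(C_y)$ is a top tuple, and
- $(\tau,\mathbf q,\beta)\in U_v$.

This relation is local in $(y,\gamma)$, for all reals $y$.

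Every tame $X$ is some $X_y$. Take $N\ni X$ and let the $\sigma_i$ list the total reals of $N$ in any order, so that $C_y=C^N_n$. Let $U_v$ contain the triples for which $\tau(\beta,a)\in X$ for all generic $a$ of shape $\mathbf q$. By (2), "for all" here is equivalent to "for some". Lemma 5.2 gives $X_y=X$.

Let $f_y(\beta)$ be the least $\gamma$ with $(\beta,\gamma)\in X_y$, provided some node of $W^{\sigma_0}_\beta$ has rank $\gamma$. Every tame function occurs, by Lemma 5.1. The graph is local, and being defined is $\Pi$ by (1:$n$). Where $f_y(\beta)$ is defined, a node has rank at most $f_y(\beta)$ iff no node has a smaller rank $\gamma$ with $(\beta,\gamma)\in X_y$. This condition is $\Sigma$, so (L3) gives boundedness. ∎

With this coding, the partition game for a tame set of level-$(2n+2)$ tuples is $\boldsymbol\Delta^+$, using trivial witnesses. Hence it is determined. Lemmas 4.2, 4.4 and 4.5 now give (R$_{2n+2}$), exactly as they gave (R$_{2n+1}$).

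For a real $y$, let $\mathfrak L_y$ be the structure on $\lambda_{n+1}$ with two kinds of relations. The first are all the lightface $\Sigma^+$ relations. The second are the $j_{\mathbf p}(f)$, where $\mathbf p$ has level $2n+1$ and $f$ is definable over $\mathcal H_y$.

**Lemma 5.7.** *For every $N$, each ordinal below $\lambda_{n+1}$ is definable in some $\mathfrak L_y$, with $y\in N$, from an $N$-generic tuple of level $2n+2$.*

*Proof.* Let $Y$ be the set of these ordinals, and put $C=C^N_n$. We have $\delta\subseteq Y$ by (G$_{2n+1}$). By Lemma 3.2(c) applied to $C^s$, we have $j_{\mathbf p}(C)\subseteq Y$ for all $\mathbf p$ of level $2n+1$.

Apply $j_{\mathbf p}$ to Lemma 5.2, and recall that $j_{\mathbf p}(\lambda)<\delta$. It remains to show that $c\in Y$ whenever $c=[\Phi]_{\mathbf p}\in j_{\mathbf p}(j_{\mathbf r}(C))$ with $\mathbf r$ of level $2n$.

Take a second model $N'\ni\Phi$ and an $N'$-generic $a$ of shape $\mathbf p$. Apply $j_{\mathbf r}$ to Lemma 5.2 for $N'$, and then use the Claim in its proof and (G$_{2n}$). We obtain
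$$\Phi(a)=j_{\mathbf r}(K)\big(h(B(b),b)\big).$$
Here $b$ is $N'$-generic, $K,B\in N'$ are tame, $B$ is bounded by $0^\dagger$, and $h$ is a composition of auxiliary functions. This equation holds almost everywhere for the shape $\mathbf q$ of $a^\frown b$. With $j=j_{\mathbf q}\circ j_{\mathbf r}$, it says that
$$\pi(c)=j(K)(e),\qquad e=j_{\mathbf q}(h)([B]_{\mathbf q},[b]_{\mathbf q}).$$
We have $e\in Y$, because $h\in N$, $[B]_{\mathbf q}<\delta$, and the coordinate functions have recursive sharp codes. Since $\pi(c)\in j(C)$, we may assume that $K$ maps into $C$.

The action of $j$ on tame sets is $\Delta^+$ in the codes. Indeed, $j_{\mathbf r}(\mathcal H_y)=L_\delta[j_{\mathbf r}(T_{2n+1}),y]$ is uniformly definable over $\mathcal H_y$, because $j_{\mathbf r}(T_{2n+1})=\bigcup_\xi j_{\mathbf r}(T^\xi)$ is $\Sigma^1_{2n+2}$.

By Lemma 3.2(a), there are $\mathbf q'$ and $e'$ such that $e\in j(X)$ iff $e'\in j_{\mathbf q'}(X)$ for all tame $X$. This is a $\Pi^+$ relation of $(e,e')$, so the least such $e'$ is in $Y$. Put
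$$c'=j_{\mathbf q'}(K)(e')\in j_{\mathbf q'}(C)\subseteq Y.$$
Then $\pi(c)$ is the common value of $j(K')(e)$ for all tame $K'$ with $j_{\mathbf q'}(K')(e')=c'$. This is a $\Sigma^+$ definition from $e,e',c'$. Hence $c\in Y$. ∎

By Lemma 4.2 at stage $n+1$, a universal $\Sigma^+$ subset of $\lambda_{n+1}$ is $\boldsymbol\Delta^+$. By Theorem 5.4, being a $\Delta^+$ index for it is a conjunction of a $\Pi^+$ and a $\Sigma^+$ statement. So it has such an index $p$ in $\Delta^1_{2n+4}$. By Theorem 5.4 again, satisfaction in $\mathfrak L_y$ is $\Delta^+(p)$, uniformly in $y$. The functions in Lemma 5.7 are therefore tame, and (G$_{2n+2}$) follows.

Finally, let $X\subseteq\lambda_{n+1}$ be tame, and take $N\ni X$. By Lemma 5.7 and (R$_{2n+2}$), $X$ is a countable union of sets $f[D_{\mathbf q}(\vec C^N)]$. All of these are definable in one $\mathfrak L_y$, where $y$ codes $\vec C^N$ and the reals of $N$. For a set $e$ of formulas, let $U_{(y,e)}$ be the union of the sets they define in $\mathfrak L_y$. Then $p$ and $U$ witness (5:$n+1$). This completes the induction and the proof of Theorem 1.1. ∎
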